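\documentclass[english]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[ruled,norelsize]{algorithm2e}
\usepackage{hyperref}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\euler}{\mathsf{e}}
\newcommand{\xhdr}[1]{\vspace{2mm}\noindent\textbf{#1}}

\begin{document}
\pagestyle{headings}
\title{Stochastic Matching in Large Markets:\\ Beyond $1-1/\euler$ on General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In \emph{Stochastic Matching}, the edges of a weighted graph exist independently with
known probabilities. An algorithm probes them adaptively, must keep every edge that it
finds, and may probe only a limited number of edges at each vertex (its \emph{timeout}).
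The best known approximation ratios are $0.395$ for general graphs and $0.58$ for
bipartite graphs.

We study \emph{large markets}, in which probabilities are small and timeouts are large.
Two barriers arise in this regime: $0.544$ for rounding the standard LP, and $1-1/\euler$
for algorithms that fix their candidate edges in advance. We pass both. On general
weighted graphs our ratio is arbitrarily close to $2/3$. It is $7/8$ if there are no
timeouts, or if all probabilities are equal.

The main ingredient is a new family of upper bounds on the optimal adaptive strategy,
valid on all instances. They express that an edge can be probed only after \emph{both} of
its endpoints have survived their earlier probes, and that the two survival probabilities
multiply. Unlike earlier relaxations, the resulting bounds can lie below the expected
maximum matching even when there are no timeouts.
\end{abstract}

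\section{Introduction}

In kidney exchange, dating platforms and labor markets, a proposed match must be tested
before it is known to work. Tests are costly, and a successful test is binding. Chen et
al.~\cite{CIKMR09} modeled this situation as Stochastic Matching. The central algorithmic
question is how closely a polynomial-time algorithm can approach the best adaptive testing
strategy.

Most progress has come from better ways of rounding linear programs whose constraints look
at one vertex at a time. Without timeouts, these programs also bound an omniscient observer
who sees all edges in advance. They therefore miss much of what makes adaptive probing
difficult. In this paper we find constraints that tie the two endpoints of an edge
together, and we show how to round them when individual tests rarely succeed.

\subsection{Definitions and Notation}

The input is a simple graph $G=(V,E)$. Each edge $e$ has a weight $w_e\ge0$ and a
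probability $p_e>0$, and each vertex $v$ has a timeout $t_v\in\mathbb{N}\cup\{\infty\}$.
We write $\delta(v)$ for the set of edges at $v$. A \emph{strategy} probes edges one at a
time, each at most once. It may probe $e=uv$ only if $u$ and $v$ are unmatched and have
taken part in fewer than $t_u$ and $t_v$ probes, respectively. The probe succeeds
independently with probability $p_e$, and then $e$ joins the matching.

Let $\OPT$ be the largest expected weight of any strategy. An algorithm is an
\emph{$\alpha$-approximation} if it runs in polynomial time and its expected weight is at
least $\alpha\cdot\OPT$. For a vector $y$ indexed by $E$ and a set $F\subseteq E$, we write
$y(F)=\sum_{e\in F}y_e$, $y_F(v)=y(F\cap\delta(v))$ and $y(v)=y_E(v)$.

\begin{definition}[Large market]
An instance is \emph{$\eta$-large} if $p_e\le\eta$ for every edge and $t_v\ge1/\eta$ for
every vertex. It is \emph{locally uniform} if, at each vertex $v$ with $t_v<\infty$, all
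incident edges have the same probability $p_v$.
\end{definition}

A large market may have any graph, any weights, and probabilities and timeouts of very
different magnitudes. The two conditions go together: if $p_e\le\eta$, a vertex needs about
$1/\eta$ probes to have a constant chance of being matched. Instances without timeouts are
locally uniform, and so are instances in which all probabilities are equal.

For unweighted graphs, the greedy algorithm is a $1/2$-approximation~\cite{Ada11}. For
weighted graphs, Bansal et al.~\cite{BGLMNR12} introduced the standard LP and obtained
$1/3$ in the bipartite case and $1/4$ in general. Adamczyk et al.~\cite{ABGSSX20} reached
$0.39$ in the bipartite case. For general graphs, Baveja et al.~\cite{BCNSX18} obtained
$0.31$, and Pollner et al.~\cite{PRSW22} obtained $0.395$ for timeouts of at least two.
Configuration LPs give $1-1/\euler$ on bipartite graphs with timeouts on one
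side~\cite{BM23}, and $0.58$ with timeouts on both sides~\cite{DGM26}.

\xhdr{Stochastic Matching without Timeouts.}
Here algorithms are usually compared with the expected maximum-weight
matching~\cite{CTT12}. For weighted bipartite graphs, Gamlath et al.~\cite{GKS19} obtained
$1-1/\euler$, and the best known ratio is $0.698$~\cite{PT26}. For weighted general graphs,
Fu et al.~\cite{FTWWZ21} obtained $8/15$, which MacRury and Ma~\cite{MM24} improved
slightly.

\subsection{Our Results}

Our first result allows arbitrary probabilities and timeouts within a large market (see
Section~\ref{sec:general}).

\begin{theorem}\label{thm:general}
For every $\xi>0$ there are $\eta>0$ and a $(2/3-\xi)$-approximation algorithm for
Stochastic Matching on $\eta$-large instances in general graphs.
\end{theorem}

For locally uniform instances the ratio is considerably better (see
Section~\ref{sec:uniform}).

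\begin{theorem}\label{thm:uniform}
There are $\eta>0$ and a $7/8$-approximation algorithm for Stochastic Matching on locally
uniform $\eta$-large instances in general graphs.
\end{theorem}

Both theorems start from the same observation. Suppose that the probes made so far at $u$
had probability $\Theta_u$ of all failing, and define $\Theta_v$ likewise. If a probe of
$uv$ is charged $1/(\Theta_u\Theta_v)$, then no strategy pays more than $1$ in expectation
for this edge. Theorem~\ref{thm:general} rounds a linear program built on this fact. Taking
logarithms gives the following inequality, on which Theorem~\ref{thm:uniform} rests (see
Section~\ref{sec:bounds}). Define
\[
\psi(\ell):=\int_{1-\ell}^{1}\ln\frac1\theta\,d\theta=\ell+(1-\ell)\ln(1-\ell).
\]

\begin{theorem}[Entropy inequality]\label{thm:entropy}
Consider any instance with all $p_e<1$ and any strategy. Let $y_e$ be the probability that
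$e$ is matched. Then for every $F\subseteq E$,
\[
\sum_{e\in F}y_e\ln\frac{p_e}{(1-p_e)^2\,y_e}\;\ge\;\sum_{v\in V}\psi\bigl(y_F(v)\bigr).
\]
\end{theorem}

Rounding has two steps. We first turn the fractional solution into a deterministic
\emph{schedule}, which says how much matching probability each edge should collect in each
round. The difficulty is that the two endpoints of an edge may want it at very different
times. We then show that any feasible schedule can be followed almost exactly in any graph
(see Section~\ref{sec:simulation}).

\xhdr{Scope.}
Theorems~\ref{thm:general} and~\ref{thm:uniform} do not improve the worst-case ratio over
all instances, and the $\eta$ that our proofs give is very small. The results quoted above
hold for all probabilities. Our benchmark is $\OPT$, not the expected maximum-weight
matching. Whether our ratios hold outside large markets remains open.

\subsection{Barriers in Large Markets}

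The following obstacles all occur in locally uniform large markets with unit weights. They
explain why a new relaxation and a new kind of algorithm are needed.

\xhdr{The standard LP.}
On $K_{n,n}$ with $p_e=1/n$ and no timeouts, the LP of~\cite{BGLMNR12} has value $n$. The
expected maximum matching is only about $0.544n$~\cite{KS81}.

\xhdr{The LP of Gamlath et al.}
This LP~\cite{GKS19} requires $y(F)\le1-\prod_{e\in F}(1-p_e)$ for all
$F\subseteq\delta(v)$. On the same instance its value is at least $(1-1/\euler)n$. Write
$\OPT=\ell n$. Theorem~\ref{thm:entropy} with $F=E$, together with Jensen's inequality on
both sides, gives $\ell\ln(1/\ell)+O(1/n)\ge2\psi(\ell)$. This forces $\ell<0.523$ for
large $n$. So our bound lies below the expected maximum matching, and no ratio above $0.83$
can be proved against the LP of~\cite{GKS19}.

\xhdr{Fixing the candidate edges.}
The bipartite algorithms of~\cite{BGLMNR12,ABGSSX20} first select a subgraph with degrees
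at most $t_v$ and then probe only inside it. Such algorithms cannot beat $1-1/\euler$, as
shown in~\cite{BM23}, and this persists in large markets. Take a complete bipartite graph
with $n$ vertices of infinite timeout on one side and $nk$ vertices of timeout $T$ on the
other. Let $p=1/(kT)$. A selected subgraph has at most $n/p$ edges, so by concavity it
yields at most $n(1-(1-p)^{1/p})\approx(1-1/\euler)n$. An adaptive strategy lets the $nk$
vertices take turns, each trying up to $T$ currently unmatched partners. It matches
$(1-O(1/k))n$ vertices of the first side as $n\to\infty$.

\subsection{Other Related Work}

Vanishing probabilities are a standard regime in online matching with stochastic
rewards~\cite{MP12,HZ20,GU19}. Those works use the survival probability of a single vertex.
Our new constraints come from multiplying the survival probabilities of two adjacent
vertices. Ma, MacRury and Nuti~\cite{MMN24} study contention resolution for matchings with
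vanishing probabilities. They obtain $0.510$ against the standard LP when the algorithm
chooses the order.

Weakening probes on purpose in order to control survival probabilities goes back to the
dumping factors of~\cite{ABGSSX20}. Discarding free vertices so that they disappear at a
prescribed rate is used for online bipartite matching in~\cite{Pace26}.
Section~\ref{sec:simulation} adapts that idea to general graphs with timeouts. The delay
procedure of Section~\ref{sec:uniform} is in the spirit of ascending auctions for
substitutes~\cite{KC82}.

\section{Upper Bounds on Adaptive Strategies}\label{sec:bounds}

In this section we prove Theorem~\ref{thm:entropy}. We only assume that all $p_e<1$. Fix a
strategy and a set $F\subseteq E$. If $e\in F$ is probed and $v$ is one of its endpoints,
let
\[
\Theta_{e,v}:=\prod\{\,1-p_f : f\in F\cap\delta(v)\text{ was probed before }e\,\}.
\]
Let $M_e$ be the indicator that $e$ is matched. Expressions multiplied by $M_e$ are zero
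when $M_e=0$.

\begin{lemma}\label{lem:survival}
For every edge $e=uv\in F$, every vertex $z$ and every $\theta\in(0,1]$:
\begin{enumerate}
\item[(a)] $\Ex\bigl[M_e/(\Theta_{e,u}\Theta_{e,v})\bigr]\le p_e$.
\item[(b)] $\Pr\bigl[z\text{ is matched by some }f\in F\text{ with }
(1-p_f)\Theta_{f,z}\ge\theta\bigr]\le1-\theta$.
\item[(c)] $\sum_{f\in F\cap\delta(z)}\Ex\bigl[M_f/(p_f\Theta_{f,z})\bigr]\le t_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that we \emph{mark} some of the probes, deciding on each before its outcome is
seen. Let $Z$ be the product, over the marked probes $f$, of
$\one[f\text{ fails}]/(1-p_f)$. Each factor has conditional mean $1$, so $\Ex[Z]=1$.

For (a), mark the probes of edges in $F$ adjacent to $e$, for as long as $e$ has not been
probed. If $e$ is probed, then all marked probes have failed. Since $G$ is simple, each of
them touches exactly one of $u$ and $v$, and hence $Z=1/(\Theta_{e,u}\Theta_{e,v})$. Thus
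$\Ex[\one[e\text{ is probed}]/(\Theta_{e,u}\Theta_{e,v})]\le1$. The probe succeeds with
probability $p_e$ whatever the past, which gives (a).

For (b), mark the probes $f\in F\cap\delta(z)$ with $(1-p_f)\Theta_{f,z}\ge\theta$. Then
$Z\le1/\theta$ always, and $Z=0$ on the event in (b). If that event has probability $P$,
then $1\le(1-P)/\theta$.

For (c), fix $k\le t_z$ and mark the first $k-1$ probes in $F\cap\delta(z)$. If there is a
$k$-th such probe $f$, then $Z=1/\Theta_{f,z}$. Summing over $k$ gives
$\sum_f\Ex[\one[f\text{ is probed}]/\Theta_{f,z}]\le t_z$, which is (c). \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:entropy}]
Put $\Theta'_{e,v}=(1-p_e)\Theta_{e,v}$. For $e=uv\in F$ with $y_e>0$, apply Jensen's
inequality conditionally on $M_e=1$. By Lemma~\ref{lem:survival}(a),
\[
\Ex\Bigl[M_e\ln\frac1{\Theta'_{e,u}}\Bigr]+\Ex\Bigl[M_e\ln\frac1{\Theta'_{e,v}}\Bigr]
\le y_e\ln\frac{p_e}{(1-p_e)^2y_e}.
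\]
Sum over $e\in F$ and group the left-hand terms by vertex. Let $\ell=y_F(v)$. By
Lemma~\ref{lem:survival}(b), the probability that $v$ is matched by some $e\in F$ with
$\ln(1/\Theta'_{e,v})>x$ is at least $\ell-(1-\euler^{-x})$. Hence the terms at $v$ add up
to at least
\[
\int_0^{\ln\frac1{1-\ell}}\bigl(\ell-1+\euler^{-x}\bigr)\,dx=\psi(\ell). \tag*{\qed}
\]
\end{proof}

\section{From Schedules to Probing Strategies}\label{sec:simulation}

In this section we reduce both algorithmic theorems to deterministic scheduling problems.
From now on $K$ is a sufficiently large integer constant, $\eps=1/K$ and
$\gamma=\eps^{1/3}$. The instance is $\eps^2$-large. All constants hidden in $O(\cdot)$ are
absolute. Logarithms and exponentials are evaluated to polynomially many bits.

A \emph{schedule} gives each edge $e$ a mass $m_{e,r}\ge0$ in each of finitely many rounds
$r$. We think of $m_{e,r}$ as the probability that $e$ is matched in round $r$. Define
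\[
q_e:=\sum_r m_{e,r},\qquad s_v(r):=1-\sum_{r'<r}\ \sum_{e\in\delta(v)}m_{e,r'}.
\]
The \emph{value} of the schedule is $\sum_ew_eq_e$. The schedule is \emph{feasible} if it
has the following properties.
\begin{enumerate}
\item[(S1)] Each vertex has mass at most $9/10$ in total, and at most $\eps$ in any one
round.
\item[(S2)] Each edge $e=uv$ has
$\displaystyle U_e:=\sum_r\frac{m_{e,r}}{s_u(r)s_v(r)}\le p_e$.
\item[(S3)] Each vertex $v$ has
$\displaystyle T_v:=\sum_r\sum_{e\in\delta(v)}\frac{m_{e,r}}{p_e\,s_v(r)}\le t_v$.
\end{enumerate}
Multiplying all masses by $\kappa\le1$ only increases the numbers $s_v(r)$, so it
multiplies $U_e$ and $T_v$ by at most $\kappa$. We may therefore violate (S2) and (S3) by a
factor $1+O(\eps)$, at the price of the same factor in value.

\begin{lemma}\label{lem:simulation}
Given a feasible schedule, Algorithm~\ref{alg:follow} matches each edge $e$ with
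probability at least $(1-O(\gamma))q_e$.
\end{lemma}

\paragraph{The algorithm.}
A \emph{slot} is a pair $i=(e,r)$ with $m_i:=m_{e,r}>0$. We order the slots by round,
breaking ties arbitrarily, and write $s_v(i)$ for $s_v(r)$. For a slot $i$ of $e=uv$, let
\[
\pi_i:=\frac{(1-\gamma)\,m_i}{p_e\,s_u(i)s_v(i)},\qquad h_{i,v}:=\frac{m_i}{s_v(i)},\qquad
\lambda_e:=\ln\frac1{1-p_e}.
\]
By (S2), the numbers $\pi_i$ of one edge sum to at most $1$, and $h_{i,v}\le p_e\le\eps^2$.
Note also that $\lambda_e\le(1+\eps)p_e$.

At each vertex $v$, cut the slots of the incident edges into consecutive \emph{blocks}. In
each block the sum of the $h_{i,v}$ lies in $[\eps,2\eps]$, except that it may be smaller
in the last block. The \emph{budget} of a block is the larger of this sum and $\eps$. A
vertex is \emph{live} until it is matched or retired.

\begin{algorithm}[h]
\caption{Following a feasible schedule.}\label{alg:follow}
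\begin{enumerate}
\item Independently, each edge picks at most one of its slots, slot $i$ with probability
$\pi_i$.
\item For every slot $i$ in order, with edge $e$:
\begin{enumerate}
\item Probe $e$ if $i$ is picked and each endpoint is live, has not reached its timeout,
and has at least $\lambda_e$ left in the budget of its current block. In that case charge
$\lambda_e$ to both budgets.
\item For each live endpoint $v$ at which $i$ ends a block other than the last one, retire
$v$ with probability $1-\euler^{-x}$, where $x$ is the unused budget of that block.
\end{enumerate}
\end{enumerate}
\end{algorithm}

\paragraph{Analysis.}
The budgets and retirements make small sets of vertices almost independent, whatever the
graph and the number of rounds. ``Live at $i$'' means live just before slot $i$ is
processed.

\begin{lemma}\label{lem:independent}
Let $v_1,\dots,v_k$ be distinct vertices with $k\le4$, and let $i_j$ be a slot of an edge
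at $v_j$. Conditionally on any outcome of Step~1,
\[
\Pr[\,v_j\text{ is live at }i_j\text{ for all }j\,]=(1\pm O(\eps))\prod_js_{v_j}(i_j).
\]
\end{lemma}

\begin{proof}
Let $H_v(i)$ be the sum, before slot $i$, of the charges at $v$ and of the unused budgets
in its retirement steps. If $v$ is live at $i$, each of its completed blocks contributes
exactly its budget. So $H_v(i)$ is within $2\eps$ of $\sum_{i'<i}h_{i',v}$, where $i'$
ranges over the slots at $v$. By (S1), this sum is a Riemann sum for
$\int_{s_v(i)}^1ds/s$ with steps at most $\eps$ and with $s\ge1/10$. Hence
\begin{equation}\label{eq:hazard}
H_v(i)=\ln\frac1{s_v(i)}\pm O(\eps)\qquad\text{whenever $v$ is live at $i$.}
\end{equation}

Say that $v_j$ is \emph{tracked} before slot $i_j$. Start with $Z=1$. When an edge $e$ with
$d\ge1$ tracked endpoints is probed, multiply $Z$ by
$\one[e\text{ fails}]\,\euler^{d\lambda_e}$. At a retirement step of a tracked vertex,
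multiply $Z$ by $\one[\text{it is not retired}]\,\euler^{x}$. Every factor has conditional
mean $1$, except for probes with $d=2$, where the mean is $\euler^{\lambda_e}$. There are at
most six such probes, so $1\le\Ex[Z]\le\euler^{12\eps^2}$. At the end,
\[
Z=\one[\,v_j\text{ is live at }i_j\text{ for all }j\,]\cdot
\exp\Bigl(\sum_jH_{v_j}(i_j)\Bigr),
\]
and the claim follows from~\eqref{eq:hazard}. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:simulation}]
Fix a slot $i$ of $e=uv$. Let $\mathcal{E}$ be the event that $i$ is picked and that $u$
and $v$ are live at $i$. By Lemma~\ref{lem:independent},
$p_e\Pr[\mathcal{E}]=(1-O(\gamma))m_i$. It suffices to show that, given $\mathcal{E}$, the
budget or the timeout of $u$ prevents the probe with probability $O(\gamma)$. The same then
holds for $v$, and we sum over the slots of $e$.

Let $J$ be a set of slots before $i$ that belong to edges at $u$ other than $e$. For
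$j\in J$, let $z_j$ be the other endpoint of its edge. Let $I_j$ indicate that $j$ is
picked and $z_j$ is live at $j$. A probe at slot $j$ requires $I_j=1$. For coefficients
$\beta_j\in[0,\beta]$, put
\[
X=\sum_{j\in J}\beta_jI_j,\qquad \mu=\sum_{j\in J}\beta_j\pi_js_{z_j}(j).
\]
Lemma~\ref{lem:independent} for $u,v,z_j$ gives
$\Ex[I_j\mid\mathcal{E}]=(1\pm O(\eps))\pi_js_{z_j}(j)$. If $j\ne j'$ belong to the same
edge, then $I_jI_{j'}=0$. Otherwise $u,v,z_j,z_{j'}$ are distinct, and the lemma shows that
$\Ex[I_jI_{j'}\mid\mathcal{E}]$ is the product of the two means up to a factor
$1\pm O(\eps)$. Therefore
\begin{equation}\label{eq:variance}
\Ex[(X-\mu)^2\mid\mathcal{E}]=O(\eps\mu^2+\beta\mu).
\end{equation}
Note that on $\mathcal{E}$ the edge $e$ itself has not been probed before $i$.

\emph{The budget.} Let $L\ge\eps$ be the budget of the current block of $u$. Take for $J$
the earlier slots of this block on edges other than $e$. Let $\beta_j=\lambda_f$, where $f$
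is the edge of $j$, so $\beta=2\eps^2$. Then
$\beta_j\pi_js_{z_j}(j)\le(1-\gamma)(1+\eps)h_{j,u}$, and thus $\mu\le(1-\gamma)(1+\eps)L$.
The budget is insufficient only if $X>L-\lambda_e\ge(1-2\eps)L$, which requires
$X-\mu\ge\gamma L/2$. By~\eqref{eq:variance} and Markov's inequality, this has probability
$O(\eps/\gamma^2)=O(\gamma)$.

\emph{The timeout.} Suppose that $t_u<\infty$. Take for $J$ all earlier slots at $u$ on
edges other than $e$, with $\beta_j=1$. By (S3), $\mu\le(1-\gamma)t_u$. The timeout has
been reached only if $X\ge t_u$. By~\eqref{eq:variance}, this has probability
$O((\eps+1/t_u)/\gamma^2)=O(\gamma)$. \qed
\end{proof}

\section{Large Markets with Arbitrary Timeouts}\label{sec:general}

In this section we prove Theorem~\ref{thm:general}. A \emph{piece} $j$ consists of an edge
$e(j)=uv$ and two labels $\theta_{j,u},\theta_{j,v}$ from the grid
$\{\eps,2\eps,\dots,1\}$. We write $j\sim v$ if $v$ is an endpoint of $e(j)$. Consider the
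following LP, which has $K^2|E|$ variables $y_j\ge0$.
\begin{align}
\max\ &\sum_jw_{e(j)}\,y_j &&\text{(LP-SURV)}\nonumber\\
\text{s.t. }&\sum_{j:\,e(j)=e}\frac{y_j}{\theta_{j,u}\theta_{j,v}}\le p_e,
&&\forall e=uv\in E;\label{lp:edge}\\
&\sum_{j\sim v}\frac{y_j}{p_{e(j)}\theta_{j,v}}\le t_v,
&&\forall v\in V;\label{lp:timeout}\\
&\sum_{j\sim v:\ \theta_{j,v}\ge\theta}y_j\le\min\{1,\,1-\theta+2\eps\},
&&\forall v\in V,\ \theta\text{ in the grid}.\label{lp:rank}
\end{align}

\begin{lemma}\label{lem:lp}
The optimal value of \emph{(LP-SURV)} is at least $\OPT$.
\end{lemma}

\begin{proof}
Run an optimal strategy and take $F=E$ in Lemma~\ref{lem:survival}. Let $y_j$ be the
probability that $e=e(j)=uv$ is matched and that $\Theta_{e,u},\Theta_{e,v}$, rounded up to
the grid, are the labels of $j$. Parts (a) and (c) give~\eqref{lp:edge}
and~\eqref{lp:timeout}. A label at least $\theta$ implies
$(1-p_e)\Theta_{e,v}\ge\theta-2\eps$, so part (b) gives~\eqref{lp:rank}. \qed
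\end{proof}

Fix an optimal solution $y$ and discard the pieces with $y_j=0$. Put
$x_{j,v}=\max\{\theta_{j,v}-2\eps,0\}$. By~\eqref{lp:rank}, for every vertex $v$ and every
real $x\in[0,1]$,
\begin{equation}\label{eq:rank}
\sum_{j\sim v:\ x_{j,v}\ge x}y_j\le1-x.
\end{equation}

\subsection{A Common Order}

Each vertex would like to see its pieces in decreasing order of label. Then at most
$1-x_{j,v}$ of its mass would come before $j$. These wishes can conflict cyclically, but a
single order meets all of them up to a factor of two.

\begin{lemma}\label{lem:order}
In polynomial time we can order the pieces so that, for every piece $j$ and each endpoint
$v$, the pieces at $v$ that precede $j$ have total $y$-mass at most $2(1-x_{j,v})$.
\end{lemma}

\begin{proof}
We build the order from the end. Let $\ell_v$ be the mass at $v$ of the pieces not yet
placed. Call such a piece \emph{blocked at $v$} if $x_{j,v}>1-\ell_v/2$. If $\ell_v>0$,
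the pieces blocked at $v$ have mass strictly less than $\ell_v/2$, by~\eqref{eq:rank}
applied to the smallest of their values $x_{j,v}$. The total mass not yet placed is
$\sum_v\ell_v/2$. So some piece is blocked at neither endpoint. Place it last among the
remaining pieces, and repeat. \qed
\end{proof}

\subsection{The Schedule}

In this order, a piece with two labels near $1/2$ may come last at both endpoints. We make
room for such pieces by postponing part of every piece that has a small label. Set
\[
c=\tfrac23,\qquad d=0.194,\qquad b=0.387,\qquad \sigma=\tfrac13+db=0.40841\ldots
\]
These constants satisfy
\begin{equation}\label{eq:constants}
6\sigma^2\ge1,\qquad b(c+2d)\le\sigma,\qquad
\sigma\le c-d\le d\sqrt{3/\sigma}\le3d,\qquad c-d+d\sqrt{3/\sigma}\le1.
\end{equation}
Indeed, $6\sigma^2=1.0007\ldots$, $b(c+2d)=0.40815\ldots$, $c-d=0.4726\ldots$ and
$d\sqrt{3/\sigma}=0.5257\ldots$. Call a piece \emph{full} if $x_{j,v}\ge b$ at both
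endpoints.

\begin{algorithm}[h]
\caption{Scheduling with arbitrary timeouts $(\ALG_1)$.}\label{alg:general}
\begin{enumerate}
\item Solve (LP-SURV), and order the pieces as in Lemma~\ref{lem:order}.
\item \emph{First phase.} In this order, give each piece $j$ a round of its own. Its mass
is $c\,y_j$ if $j$ is full, and $(c-d)y_j$ otherwise.
\item \emph{Second phase.} In each of $K$ further rounds, give mass $d\,y_j/K$ to every
piece $j$ that is not full.
\item Divide all masses by $1+24\eps$ and run Algorithm~\ref{alg:follow}.
\end{enumerate}
\end{algorithm}

The mass of a piece counts as mass of its edge. We analyze the schedule as it is before
Step~4. Every piece receives $c\,y_j$ in total, so the value is at least $\frac23\OPT$.
Property (S1) holds because $y_j\le p_{e(j)}\le\eps$ and every vertex has $y$-mass at most
$1$.

\begin{lemma}\label{lem:phases}
Let $v$ be a vertex.
\begin{enumerate}
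\item[(a)] In the first-phase round of a piece $j\sim v$, the numbers $x=x_{j,v}$ and
$s=s_v(r)$ satisfy $s\ge\sigma$, $x/s\le1/(2\sigma)$ and $x/s\le2-x$.
\item[(b)] The average of $s_v(r)^{-2}$ over the second phase is at most $3/\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:rank}, the full pieces at $v$ have $y$-mass at most $1-b$. So pieces at $v$ of
$y$-mass $\ell$ receive first-phase mass at most
\[
\min\{\,c\ell,\ (c-d)\ell+d(1-b)\,\}.
\]
With $\ell\le1$, this shows that $s_v\ge\sigma$ throughout the first phase and at its end.

For (a), Lemma~\ref{lem:order} allows us to take $\ell\le2(1-x)$. This gives
\[
s\ge\sigma+(c-d)(2x-1)\qquad\text{and}\qquad s\ge(4x-1)/3.
\]
If $x\ge1/2$, the first bound and $c-d\ge\sigma$ give $s\ge2\sigma x$. If $x\le1/2$, the
same follows from $s\ge\sigma$. Hence $x/s\le1/(2\sigma)<5/4$, which also proves
$x/s\le2-x$ for $x\le3/4$. For $x\ge3/4$, use the second bound and
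\[
(2-x)(4x-1)-3x=2(2x-1)(1-x)\ge0.
\]

For (b), during the second phase $s_v$ falls linearly from at least $\sigma$ to at least
$1/3$. The average in question is therefore at most
$\int_0^1((1-t)\sigma+t/3)^{-2}\,dt=3/\sigma$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:general}]
Fix a piece $j$ of $e=uv$, and abbreviate $x_u=x_{j,u}$ and $x_v=x_{j,v}$. Write its
contribution to $U_e$ as $y_jA$, and its contribution to $T_v$ as $y_jB_v/p_e$. We claim
that
\begin{equation}\label{eq:piece}
x_ux_vA\le1,\qquad x_uB_u\le1,\qquad x_vB_v\le1.
\end{equation}
If $j$ is full, Lemma~\ref{lem:phases}(a) gives $x_ux_vA\le c/(4\sigma^2)\le1$, and both
$x_uB_u$ and $x_vB_v$ are at most $c/(2\sigma)\le1$.

Suppose that $j$ is not full, say $x_u<b$. By Lemma~\ref{lem:phases}(b) and
Cauchy--Schwarz, the second-phase average of $1/(s_us_v)$ is at most $3/\sigma$. The
averages of $1/s_u$ and $1/s_v$ are at most $\sqrt{3/\sigma}$. Hence, for $z\in\{u,v\}$,
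\begin{align*}
x_ux_vA&\le\frac b\sigma\Bigl((c-d)(2-x_v)+3d\,x_v\Bigr)\le\frac{b(c+2d)}\sigma\le1,\\
x_zB_z&\le(c-d)(2-x_z)+d\sqrt{3/\sigma}\,x_z\le c-d+d\sqrt{3/\sigma}\le1.
\end{align*}
Here we used~\eqref{eq:constants}, by which both linear expressions are largest when their
variable equals $1$. This proves~\eqref{eq:piece}.

Since $s\ge1/3$ in all rounds, $A\le6$ and $B_u,B_v\le2$. Each label exceeds the
corresponding $x$ by at most $2\eps$. Thus $\theta_{j,u}\theta_{j,v}A\le1+24\eps$ and
$\theta_{j,z}B_z\le1+4\eps$. Now~\eqref{lp:edge} and~\eqref{lp:timeout} give
$U_e\le(1+24\eps)p_e$ and $T_v\le(1+24\eps)t_v$, so the schedule is feasible after Step~4.
By Lemma~\ref{lem:simulation}, the expected weight is at least $(2/3-O(\gamma))\OPT$. It
remains to choose $K$ large enough in terms of $\xi$ and to set $\eta=1/K^2$. \qed
\end{proof}

\section{Locally Uniform Large Markets}\label{sec:uniform}

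In this section we prove Theorem~\ref{thm:uniform}. In a locally uniform instance, a
timeout only limits the total mass at a vertex. We are then free to choose the timing with
only (S2) in mind. Define
\[
\chi(\ell):=\frac\ell2\ln\frac1{1-\ell},\qquad
g_F(q):=\sum_{e\in F}q_e\ln\frac{q_e}{p_e}+\sum_{v\in V}\chi\bigl(q_F(v)\bigr).
\]
Each $g_F$ is convex. Consider the following convex program.
\begin{align}
\max\ &\sum_{e\in E}w_eq_e&&\text{(CP-ENT)}\nonumber\\
\text{s.t. }&0\le q_e\le p_e,\quad q(v)\le9/10,&&\forall e\in E,\ v\in V;\label{cp:box}\\
&q(v)\le1-\euler^{-p_vt_v},&&\forall v\text{ with }t_v<\infty;\label{cp:timeout}\\
&g_F(q)\le0,&&\forall F\subseteq E.\label{cp:entropy}
\end{align}
We first show that its value is more than $\frac78\OPT$. We then show that its solutions
can be scheduled almost without loss.

\subsection{The Value of the Program}

\begin{lemma}\label{lem:numeric}
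For all $\ell\in(0,1]$ we have $\ell+\euler^{-2\psi(\ell)/\ell}\le1.142$.
\end{lemma}

\begin{proof}
Put $z=1-\ell$ and
\[
\Gamma(z):=\euler^{-\psi(\ell)/\ell}=\exp\int_0^1\ln\bigl(z+(1-z)t\bigr)\,dt
=\euler^{-1}z^{-z/(1-z)}.
\]
We must show that $\Gamma(z)^2\le z+0.142$. As a geometric mean of affine functions,
$\Gamma$ is concave, and $\Gamma'/\Gamma=(z-1-\ln z)/(1-z)^2$. Its tangents at $z=0.02$,
$0.1$ and $1$ lie below the three lines in the table. The square of a line is convex, so it
is enough to check each line at the two ends of its interval.
\[
\begin{array}{c|c|c|c}
\text{interval}&\text{line}&\text{square at the ends, rounded up}&z+0.142\text{ at the ends}\\\hline
{[0,\,0.07]}&\ 0.3742+1.217z\ &0.1401,\ \ 0.2111&0.142,\ \ 0.212\\
\ {[0.07,\,0.25]}\ &0.3929+0.823z&0.2030,\ \ 0.3584&0.212,\ \ 0.392\\
{[0.25,\,1]}&(1+z)/2&0.3907,\ \ 1.0000&0.392,\ \ 1.142
\end{array}
\]
This proves the lemma. \qed
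\end{proof}

\begin{lemma}\label{lem:cp}
Let $c_0=1/1.142>0.8756$. Then \emph{(CP-ENT)} has a feasible solution $q^*$ of value at
least $(1-O(\eps))\,c_0\OPT$.
\end{lemma}

\begin{proof}
Let $y_e$ be the probability that an optimal strategy matches $e$. Put
$\kappa=(1-\eps^2)^2$ and $q^*=c_0\kappa y$. Constraint~\eqref{cp:box} is immediate. If
$t_v<\infty$, then Lemma~\ref{lem:survival}(b) and concavity give
\[
y(v)\le1-(1-p_v)^{t_v}\le(1+\eps)\bigl(1-\euler^{-p_vt_v}\bigr),
\]
which implies~\eqref{cp:timeout}.

Fix $F$ and write $\ell_v=y_F(v)$. Theorem~\ref{thm:entropy} and
$y(F)=\sum_v\ell_v/2$ give
\[
\sum_{e\in F}q^*_e\ln\frac{p_e}{q^*_e}
\ \ge\ c_0\kappa\sum_v\Bigl(\psi(\ell_v)+\frac{\ell_v}2\ln\frac1{c_0}\Bigr).
\]
Lemma~\ref{lem:numeric} says that $c_0\euler^{-2\psi(\ell)/\ell}\le1-c_0\ell$. Taking
logarithms, the term of $v$ above is at least
\[
\frac{c_0\kappa\ell_v}2\ln\frac1{1-c_0\ell_v}\ \ge\ \chi(c_0\kappa\ell_v).
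\]
Hence $g_F(q^*)\le0$. \qed
\end{proof}

\subsection{Scheduling by Delays}

Let $q$ be a positive vector satisfying~\eqref{cp:box} and~\eqref{cp:timeout}. Each edge
has an integer \emph{delay} $a_e\ge0$. It receives mass $q_e/K$ in each round of its
\emph{window} $\{a_e+1,\dots,a_e+K\}$. Property (S1) holds for all delays. So does (S3),
because for $t_v<\infty$,
\[
p_vT_v\le\int_{1-q(v)}^1\frac{ds}s\le p_vt_v.
\]
For (S2) we let every edge wait as long as it can afford to.

\begin{algorithm}[h]
\caption{The delay procedure.}\label{alg:delay}
\begin{enumerate}
\item Set $a_e=0$ for every edge $e$.
\item While some edge $e$ has $a_e<K|E|$ and $U_e\le(1+\eps)p_e$, increase $a_e$ by one.
\end{enumerate}
\end{algorithm}

The main ingredient of the analysis is a bound that holds however the windows overlap.

\begin{lemma}\label{lem:average}
Suppose that all windows of edges in $F$ end before any other window starts. Then
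\[
\sum_{e\in F}q_e\ln\frac{U_e}{q_e}\le\sum_{v\in V}\chi\bigl(q_F(v)\bigr).
\]
\end{lemma}

\begin{proof}
Let $D_{e,v}$ be the average of $s_v(r)^{-2}$ over the window of $e$. For $e=uv$,
Cauchy--Schwarz gives $U_e/q_e\le\sqrt{D_{e,u}D_{e,v}}$. Fix $v$ with $\ell=q_F(v)>0$. The
edges of $F$ bring $s_v$ down from $1$ to $1-\ell$ before any other edge acts. Therefore
\[
\sum_{e\in F\cap\delta(v)}q_eD_{e,v}\le\int_{1-\ell}^1\frac{ds}{s^2}=\frac\ell{1-\ell}.
\]
By Jensen's inequality, $\frac12\sum_{e\in F\cap\delta(v)}q_e\ln D_{e,v}\le\chi(\ell)$.
Summing over $v$ proves the claim. \qed
\end{proof}

\begin{lemma}\label{lem:delay}
Algorithm~\ref{alg:delay} stops after at most $K|E|^2$ steps. It yields either a schedule
with $U_e\le(1+O(\eps))p_e$ for all $e$, or a nonempty set $F$ with
$g_F(q)\ge\ln(1+\eps)\,q(F)$.
\end{lemma}

\begin{proof}
The bound on the number of steps is clear. Delaying $e$ can only increase the numbers
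$s_v(r)$, so it does not increase $U_f$ for any $f\ne e$. In the $k$-th round of the window
of $e$ itself, each endpoint has seen the same mass from $e$ as before, and one more round
of mass from the other edges. By (S1), its value of $s$ falls by at most $\eps$ and stays
at least $1/10$. So $U_e$ grows by a factor of at most $(1+10\eps)^2$. It follows that
every edge that has been delayed at least once satisfies
\[
U_e\le(1+\eps)(1+10\eps)^2p_e
\]
from then on. If all edges have been delayed, we are done.

Otherwise, let $F$ be the smallest set that contains the edges of delay $0$ and that
contains $f$ whenever it contains some $e$ with $a_f<a_e+K$. All delays in $F$ are below
$K|E|$. Since the procedure has stopped, $U_e>(1+\eps)p_e$ for all $e\in F$. Moreover, $F$
satisfies the hypothesis of Lemma~\ref{lem:average}. Hence
\[
g_F(q)\ \ge\ \sum_{e\in F}q_e\ln\frac{q_e}{p_e}+\sum_{e\in F}q_e\ln\frac{U_e}{q_e}
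\ \ge\ \ln(1+\eps)\,q(F). \tag*{\qed}
\]
\end{proof}

Thus the delay procedure either rounds $q$ or separates it from (CP-ENT), which is what the
ellipsoid method needs.

\begin{proof}[of Theorem~\ref{thm:uniform}]
Let $Q$ be the box given by $p_e/(20|E|)\le q_e\le p_e/(10|E|)$. Its points are feasible
for (CP-ENT). Indeed, the linear constraints clearly hold, and $q(v)\le1/10$ gives
$g_F(q)\le q(F)(\ln\frac1{10}+\ln\frac{10}9)\le0$. By convexity, the box
$Q^*=(1-\eps)q^*+\eps Q$ is feasible too, where $q^*$ comes from Lemma~\ref{lem:cp}. All
its points have value at least $W:=(1-\eps)\sum_ew_eq^*_e$.

Run the ellipsoid method~\cite{GLS88} on the region $\eps p_e/(20|E|)\le q_e\le p_e$, which
contains $Q^*$. Treat the current center $q$ as follows. If $q$ is outside this region or
violates~\eqref{cp:box} or~\eqref{cp:timeout}, cut with the violated linear constraint.
Otherwise run Algorithm~\ref{alg:delay}. If it yields a set $F$, cut with the gradient of
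$g_F$ at $q$. The margin in Lemma~\ref{lem:delay} allows this to be done with polynomially
many bits. If it yields a schedule, record the schedule and cut off the points of smaller
value.

Only a cut of the last kind can remove a point of $Q^*$, and then the recorded schedule has
value at least $W$. The logarithm of the inverse volume of $Q^*$ is polynomial in the input
size. So after polynomially many steps a schedule of value at least $W$ has been recorded.
Scale the best recorded schedule by $1-O(\eps)$ to make it feasible, and run
Algorithm~\ref{alg:follow}. By Lemmas~\ref{lem:simulation} and~\ref{lem:cp}, the expected
weight is at least $(1-O(\gamma))\,c_0\OPT$. Since $c_0>7/8$, this is at least
$\frac78\OPT$ for a sufficiently large constant $K$. Set $\eta=1/K^2$. \qed
\end{proof}

\end{document}
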